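\documentclass[letterpaper,11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem*{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\A{{\mathbb A}}
\def\P{{\mathbb P}}
\def\O{\mathcal{O}}
\def\J{\mathcal{J}}
\def\cM{\mathcal{M}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fm{\mathfrak{m}}
\def\rat{\dashrightarrow}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ddiv}{div}

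\begin{document}

\title{Birational rigidity of products of Fano hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note disproves Pukhlikov's conjecture that products of birationally superrigid
Fano manifolds are birationally superrigid. The powers of such a manifold are all rigid
exactly when its alpha invariant is at least one, and the cube of the Fermat quartic
threefold is not rigid. The note also proves the conjecture for products of $k$ arbitrary
smooth hypersurfaces of index one and dimension at least $4k+3$.
In dimension $k\ge 3$ the same statement is false.
\end{abstract}

\maketitle

For $n \ge 3$, all smooth complex hypersurfaces of degree $n+1$ in $\P^{n+1}$ are birationally
superrigid. This is due to Iskovskikh and Manin \cite{IM71} for $n=3$ and, after
\cite{Puk02,dFEM03}, to de Fernex \cite{dF13,dF16} in general.
Products of such varieties were studied by Pukhlikov.
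Call a Fano manifold $X$ of dimension at least three \emph{primitive} if $\Pic X$ is generated by $K_X$,
and let $\alpha(X)$ be the infimum of the log canonical thresholds of the effective
$\Q$-divisors $D \sim_\Q -K_X$. By Theorem~1 of \cite{Puk05}, a product of birationally superrigid
primitive Fano manifolds is birationally superrigid provided that each factor has $\alpha \ge 1$.
This covers \emph{general} hypersurfaces of dimension $n \ge 5$.
Conjecture~1 of the same paper predicts that the proviso is unnecessary: a product of birationally
(super)rigid primitive Fano manifolds should always be birationally (super)rigid.

We show that both forms of the conjecture are false, and that for powers of a single manifold
the proviso cannot be weakened at all. We then prove the conjecture for arbitrary smooth hypersurfaces
when the number of factors is at most about a quarter of their dimension.
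This range is optimal up to the constant, which we do not determine.

We work over $\C$ and follow the definitions of \cite{Puk05}.
For a mobile linear system $\cM$ on a rationally connected projective manifold $W$, let $c(\cM)$ be the
largest $c$ such that $\cM + cK_W$ is pseudo-effective, and let $c_{\rm virt}(\cM)$ be the infimum of
$c(\cM_Y)$ over the proper transforms $\cM_Y$ on all smooth projective models $Y \to W$.
Then $W$ is \emph{birationally superrigid} if $c_{\rm virt}(\cM) = c(\cM)$ for every $\cM$, and
\emph{birationally rigid} if every $\cM$ satisfies this equality after being transformed by a suitable
element of $\Bir(W)$. For a primitive Fano manifold $X$, superrigidity means that
$(X,\frac 1m\cM)$ is canonical for every mobile $\cM \subset |-mK_X|$; this agrees with the notion
used in \cite{dF13} (see Theorem~1.26 of \cite{CS08}).
As in \cite{dF16}, $a_E$ denotes the \emph{log} discrepancy of a divisor $E$.
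An \emph{Eckardt point} of a hypersurface is the vertex of a hyperplane section that is a cone.
Fermat hypersurfaces have such points.

\begin{thm}\label{t:A}
Let $X$ be a birationally superrigid primitive Fano manifold with $\alpha(X) < 1$.
For all large $k$, the power $X^k$ is birational to a $\Q$-factorial terminal Fano variety of
Picard number one, has a rational map to $\P^1$ with rationally connected general fiber,
and is not birationally rigid.

If $X \subset \P^{n+1}$ is a smooth hypersurface of degree $n+1 \ge 4$ with an Eckardt point,
these conclusions hold for every $k \ge n$.
\end{thm}

Together with Pukhlikov's theorem, this gives a birational characterization of the condition $\alpha \ge 1$.

\begin{cor}
For a birationally superrigid primitive Fano manifold $X$, the following are equivalent:
$\alpha(X) \ge 1$; all powers of $X$ are birationally superrigid; all powers of $X$ are birationally rigid.
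\end{cor}

\begin{thm}\label{t:B}
Let $k \ge 2$, and for $1 \le i \le k$ let $X_i \subset \P^{n_i+1}$ be any smooth hypersurface of
degree $n_i+1$, with $n_i \ge 4k+3$. Then $W = X_1 \times \dots \times X_k$ is birationally superrigid.
Every dominant rational map from $W$ with rationally connected general fiber is birationally equivalent
to the projection onto a product of some of the factors. Every birational map from $W$ to a
$\Q$-factorial terminal Fano variety is an isomorphism.
In particular, $W$ is not rational and $\Bir(W) = \Aut(W)$.
\end{thm}

The idea behind Theorem~\ref{t:A} is that the complement of a very singular divisor has a second log Fano
compactification, and that the singularities of this compactification improve when the complement is raised to a power.

The proof of Theorem~\ref{t:B} removes one factor at a time, as in \cite{Puk05}.
When a factor has $\alpha<1$, the inversion of adjunction used there leaves an error term.
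We bound this term by a resultant and carry it over to the remaining factors.
The local estimate combines three known ideas: splitting the self-intersection of a linear system
into horizontal and vertical parts \cite{Puk00}, projecting a cycle of codimension two to a divisor
\cite{dFEM03}, and bounding the colength of a multiplier ideal by Nadel vanishing
\cite{dF16,Zhu20}.

\begin{proof}[Proof of Theorem~\ref{t:A}]
Let $n = \dim X$. We begin with the second compactification.

\begin{lem}\label{l:1}
There are a prime divisor $D \in |-mK_X|$ and a normal projective compactification $X'$ of
$U := X \setminus D$ with the following properties. The boundary $E := X' \setminus U$ is an ample
$\Q$-Cartier prime divisor, the pair $(X',E)$ is plt, and the $m$-canonical form $\omega$ whose divisor
on $X$ is $-D$ has order $-m(1+\theta)$ along $E$, for some $\theta > 0$.
\end{lem}

\begin{proof}
Since $\alpha(X)<1$ and $X$ has Picard number one, some prime divisor $D \in |-mK_X|$ has
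log canonical threshold $c < 1/m$. By the usual tie-breaking perturbation of $cD$, followed by the addition
of a general ample $\Q$-divisor, we find an effective $\Delta \sim_\Q -K_X$ such that $(X,\Delta)$ is log canonical,
has exactly one log canonical place $E$, and $a_E(X,cD) = 0$. As $c<1$, the divisor $E$ is exceptional over $X$. Put
\[
\theta := \tfrac 1m \val_E(D) - a_E(X) > 0.
\]
Then $\omega$ has order $-m(1+\theta)$ along $E$.

Apply Corollary~1.4.3 of \cite{BCHM10} to $(X,(1-\epsilon)\Delta)$ with $0<\epsilon\ll1$. We get a $\Q$-factorial
variety $Y \to X$ whose only exceptional divisor is $E$. It is of Fano type and has Picard number two.
If $D' \in |-m'K_X|$ is a prime divisor other than $D$, superrigidity applied to the pencil spanned by
$m'D$ and $mD'$ gives
\[
\tfrac 1{m'}\val_E(D') \le a_E(X) - 1 < \tfrac 1m \val_E(D).
\]
Hence no multiple of the proper transform $D_Y$ moves. The $D_Y$-minimal model program, which exists by Corollary~1.3.2 of
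\cite{BCHM10}, therefore contracts $D_Y$ and no other divisor. Its outcome $X'$ is $\Q$-factorial of Picard number one,
so $E$ is ample on $X'$.

The normal affine varieties $X' \setminus E$ and $U$ are isomorphic in codimension one, hence isomorphic.
Finally, $(X,\Delta)$ is crepant birational to a pair $(X',E+\Delta')$ with $\Delta' \ge 0$, so $(X',E)$ is plt.
\end{proof}

Fix $N \ge 1$ such that $NE$ is Cartier and base point free. Fix a log resolution $Z \to X'$ that is an
isomorphism over $U$, and let $F_0 = E, F_1, \dots, F_s$ be the components of $Z \setminus U$. Set
\[
p_\alpha := \val_{F_\alpha}(E), \qquad b_\alpha := a_{F_\alpha}(X',E), \qquad
\delta := \min\{\theta/N, b_1,\dots,b_s\}.
\]
Thus $p_0 = 1$, $b_0 = 0$ and $\delta > 0$. Since $\frac 1m\ddiv_{X'}(\omega) + E = -\theta E$, we have
\begin{equation}\label{eq:omega}
\tfrac 1m \val_{F_\alpha}(\omega) + 1 = b_\alpha - \theta p_\alpha.
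\end{equation}

\begin{lem}\label{l:2}
For $k \ge 2$, the variety $U^k$ has a $\Q$-factorial projective compactification $V$ of Picard number one
whose boundary is a prime divisor $E_V$. The divisor $NE_V$ is Cartier, ample and base point free, and
$-K_V \sim_\Q (1+k\theta)E_V$. If $k \ge 1/\delta$, then $V$ is terminal.
\end{lem}

\begin{proof}
The ring $S = \bigoplus_{j \ge 0} H^0(X',jE)$ is finitely generated. It is the Rees algebra of the
filtration of $\O(U)$ by the order of pole along $E$. Let $z \in S_1$ be the constant function $1$, and let $S^{(k)}$ be the
tensor product of $k$ copies of $S$ over $\C[z]$.

Let $w$ be the valuation of the exceptional divisor of the blow-up of $Z^k$ along $F_0^k$.
The tensor product of $k$ copies of the graded ring of $\val_E$ embeds in the graded ring of $w$.
So $S^{(k)}$ is the Rees algebra of the filtration of $\O(U^k)$ by $-w$. In particular it is a normal domain
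in which $z$ is prime. Hence $V := \Proj S^{(k)}$ is a normal compactification of $U^k$, and its boundary
$E_V = \{z=0\}$ is a prime divisor with valuation $w$.

Let $L := S_N$, and let $L_i \subset S^{(k)}_N$ be its copy in the $i$-th factor. Since $S$ is finite over the subalgebra generated by
$L$, the elements of $L_1 + \dots + L_k$ have no common zero on $V$. Thus $NE_V$ is Cartier, ample and base point free.
As $\Cl(U^k)$ is finite, $V$ is $\Q$-factorial of Picard number one.

Let $G$ be a prime divisor over $V$. Let $v_{i\alpha}$ be the value of $\val_G$ on the pull-back of $F_\alpha$ by the $i$-th
projection of $Z^k$, and let $\ell \ge 0$ be the log discrepancy of $G$ with respect to $Z^k$ and its reduced boundary. Put
\[
p(i) := \sum_\alpha p_\alpha v_{i\alpha}, \qquad b(i) := \sum_\alpha b_\alpha v_{i\alpha}, \qquad p := \max_i p(i).
\]
Then $Np(i)$ is the largest order of pole along $G$ of an element of $L_i$. Hence $p(i) \in \frac 1N \mathbb Z$ and $\val_G(E_V) = p$.
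The exterior product $\omega_k$ of $k$ copies of $\omega$ has no zeros or poles on $U^k$, and \eqref{eq:omega} gives
\[
\tfrac 1m \val_G(\omega_k) + 1 = \ell + \sum_i \big(b(i) - \theta p(i)\big).
\]
Taking $G = E_V$, we find $\frac 1m \ddiv_V(\omega_k) = -(1+k\theta)E_V$. For arbitrary $G$ it follows that
\begin{equation}\label{eq:discr}
a_G(V) = \ell + p + \sum_{i=1}^k \Big( b(i) + \theta\big(p - p(i)\big) \Big).
\end{equation}

Assume that $G$ is exceptional over $V$ and $k\delta \ge 1$. If $p = 0$, the center of $G$ meets the smooth variety $U^k$,
and $a_G(V) > 1$. Suppose $p>0$. When $b(i) = 0$, we have $v_{i\alpha} = 0$ for $\alpha \ge 1$, so $p(i) = v_{i0}$ is an integer.
Each term of the sum in \eqref{eq:discr} is either zero or at least $\delta$.
If no term is zero, then $a_G(V) \ge p + k\delta > 1$.
If some term is zero, then $p$ is an integer and $a_G(V) \ge 1$. Equality would force $\ell = 0$, $v_{i0} = 1$ for all $i$, and
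$v_{i\alpha} = 0$ for $\alpha \ge 1$. These conditions characterize the monomial valuation $w$, which is not exceptional over $V$.
\end{proof}

Now take $k \ge 2$ with $k \ge 1/\delta$ and $1 + k\theta > N$. A general member of $|NE_V|$ is irreducible and klt, and by adjunction it is Fano.
It is therefore rationally connected \cite{Zha06}. A general pencil in $|NE_V|$ gives the map to $\P^1$.

Suppose that $X^k$ were birationally rigid. Let $H_i$ be the pull-back of $-K_X$ from the $i$-th factor, and take $r$
such that $-rK_V$ is very ample. Since $V$ is terminal, the transform $\cM \subset |\sum m_iH_i|$ of $|-rK_V|$
by any birational map $\phi \colon X^k \rat V$ has $c_{\rm virt}(\cM) = r$. By rigidity we can choose $\phi$ so that
$\min m_i = c(\cM) = r$, say $m_1 = r$. On a common resolution $Y$, the class $rK_Y + \cM_Y$ is represented by an effective divisor
containing every divisor that is exceptional over $V$. Pushing it forward to $X^k$, we see that each divisor contracted by $\phi$
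has degree zero on the first factor.

Let $W^\circ \subset X^k$ and $V^\circ \subset V$ be the largest open sets identified by $\phi$. We have just shown that
$\Cl(W^\circ)$ has positive rank. So $V \setminus V^\circ$ contains no divisor, and this rank is one. As $k \ge 2$, the map $\phi$
contracts some divisor. No multiple of that divisor can move, because $\O(W^\circ) = \O(V^\circ) = \C$. But every nonzero effective divisor
on $X^k$ has a multiple that moves. This contradiction proves the first part of the theorem.

Finally, let $X$ be a hypersurface with an Eckardt point $P$. We exhibit the data of Lemma~\ref{l:1} with $m=1$.
Let $D$ be the hyperplane section that is a cone with vertex $P$. Its base is smooth, since hyperplane sections of $X$ have isolated singularities.
Let $Z$ be the blow-up of $X$ at $P$, with exceptional divisor $F_0$, and let $F_1$ be the proper transform of $D$.
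Then $F_0 + F_1$ has simple normal crossings, and $\ddiv_Z(\omega) = -2F_0 - F_1$.
Projection from $P$ is the morphism $Z \to \P^n$ defined by $|nF_0 + F_1|$.
It contracts exactly the proper transforms of the lines through $P$, and these fill up $F_1$.
Let $X'$ be its Stein factorization. We can take $N = n$, and we have $\theta = 1$, $p_1 = 1/n$ and, by \eqref{eq:omega}, $b_1 = 1/n$.
So $\delta = 1/n$, and the conditions $k \ge 1/\delta$ and $1+k\theta > N$ both read $k \ge n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:B}]
We work with cylinders in arc spaces, taken to be closed and irreducible.
The order $\ord_B$ along a cylinder $B$ is the order along its general arc, and the \emph{center} of $B$ is the closure of
the set of origins of its arcs. Dimension counts take place in a jet scheme of sufficiently high order.
Write $\Lambda := \C[[t]]$. If a function depends on the parameter $t$ as well as on the point of the variety, we evaluate it on an arc $\gamma$ by substituting $(\gamma(t),t)$.
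The subscript $0$ denotes reduction modulo $t$.

We use the following known facts.
\begin{enumerate}
\item[(F1)] For a prime divisor $G$ over a smooth variety there is a cylinder of codimension $a_G$ whose order function is $\val_G$.
For any cylinder $C$ and nonzero ideals $\fa,\fb$ on a smooth variety, we have $\codim C \ge \lct(\fa)\ord_C\fa$ and
\[
\ord_C \J(\fa^c\fb^b) \ge c \ord_C\fa + b\ord_C \fb - \codim C.
\]
These are consequences of Theorem~2.1 and Example~2.5 of \cite{ELM04}.
\item[(F2)] On a smooth hypersurface $X$ of dimension $n$, an effective cycle of codimension $j<n/2$ and degree $\mu\deg X$ has multiplicity at most $\mu$
outside a closed set of dimension less than $j$ (Proposition~5 of \cite{Puk02}, Proposition~8.7 of \cite{dF13}).
\item[(F3)] A smooth hypersurface $X\subset\P^{n+1}$ of degree $n+1 \ge 4$ has $\alpha(X) \ge n/(n+1)$ (\cite{Che01}; see also Corollary~1.7 of \cite{Zhu20}).
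\end{enumerate}

The first lemma collects three estimates in formal coordinates $y = (y_1,\dots,y_n)$.

\begin{lem}\label{l:3}
Let $B \subset (t\Lambda)^n$ be a cylinder, of codimension $A$ in $\Lambda^n$.
\begin{enumerate}
\item[(a)] If $h \in \C[[y,t]]$ and $h_0$ has multiplicity $\mu<\infty$, then $\ord_B h \le \mu(A-n+1)$.
\item[(b)] If $\fb \subset \C[[y,t]]$ is an ideal and $\fb_0$ comes from a nonzero ideal on a smooth variety with local coordinates $y$, then
$\lct(\fb_0)\ord_B \fb \le A$.
\item[(c)] Let $n=1$. If $f,g \in \C[[y,t]]$ have nonzero reductions and order at least $\rho$ along $B$, then
$\dim \C[[y,t]]/(f,g) \ge \rho^2/A$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose first that $n=1$ and $h_0$ has multiplicity $\mu \ge 1$. Up to a unit, $h = \prod_{i=1}^\mu (y - r_i)$ with Puiseux series $r_i$.
If $\ord h(y) \ge \rho$ and $r_i$ is a root closest to $y$, then $\ord(y-r_i) \ge \rho/\mu$, and every $y'$ at least as close to $r_i$ also has $\ord h(y') \ge \rho$.
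So the locus $\{\ord h \ge \rho\} \subset t\Lambda$ is a finite union of balls $y^* + t^w\Lambda$ with $w \ge \rho/\mu$. Such a ball has codimension $w$ in $\Lambda$.

For (a), we may assume that $\mu \ge 1$ and that $h_0$ has order $\mu$ on the $y_1$-axis. Fix an arc of $B$ and let only its first coordinate vary.
Since $B$ has codimension $A-n$ in $(t\Lambda)^n$, the resulting slice of $B$ has codimension at most $A-n+1$ in $\Lambda$. Now apply the preceding paragraph.

For (b), let $p = \ord_B\fb$. For $\lambda \in \C$, let $V_\lambda$ be the set of $\gamma \in (t\Lambda/t^p\Lambda)^n$ with
$h(\gamma(t),\lambda t) \equiv 0 \bmod t^p$ for all $h \in \fb$. For $\lambda \ne 0$, the substitution $\gamma(t) \mapsto \gamma(\lambda t)$
identifies $V_1$ with $V_\lambda$, and $\gamma(\lambda t) \to 0$ as $\lambda \to 0$. Semicontinuity gives $\dim V_0 \ge \dim V_1$.
Computing codimensions in $(\Lambda/t^p\Lambda)^n$ and using (F1), we get $A \ge \codim V_1 \ge \codim V_0 \ge p\lct(\fb_0)$.

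For (c), we may assume $\rho>0$. The locus where $f$ and $g$ both have order at least $\rho$ is a finite union of balls and contains $B$. So it contains a ball $y^* + t^w\Lambda$ with $w \le A$.
After the substitution $y = y^* + u^w$, both series have multiplicity at least $\rho$ in $\C[[u,t]]$, and the colength of $(f,g)$ is multiplied by $w$.
\end{proof}

In the next two lemmas, $X \subset \P^{n+1}$ is a smooth hypersurface of degree $n+1$ with $n \ge 9$, and $B$ is a cylinder of codimension $A$ in its arc space.
A \emph{primitive form} of degree $m$ is an element $f \in H^0(X,\O_X(m)) \otimes \Lambda$ with $f_0 \ne 0$.

\begin{lem}\label{l:4}
Let $f$ be a primitive form of degree $m$, and let $Z$ be the center of $B$.
If $\dim Z > 0$, then $\ord_B f \le mA$, and moreover $\ord_Bf \le m(A-1)$ when $\codim Z \ge 2$.
If $Z$ is a point, then $\ord_B f \le (1+\frac 1n)mA$.
\end{lem}

\begin{proof}
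If $Z = X$, then $\ord_Bf = 0$. If $0 < \dim Z < n$, then $f_0$ has multiplicity at most $m$ at a general point of $Z$, by (F2).
The arcs of $B$ with origin at that point form a set of codimension $A + \dim Z$.
Lemma~\ref{l:3}(a) gives $\ord_Bf \le m(A - \codim Z + 1)$.
If $Z$ is a point, apply Lemma~\ref{l:3}(b) and (F3).
\end{proof}

The bound at a point exceeds $mA$, and this is the error term mentioned earlier. It can only be approached by two forms
if their resultant vanishes to high order. For a curve $\Gamma \subset X$ cut out by $n-1$ hyperplanes, let $\Res_\Gamma(f,g)$ be the resultant of
the equations of $\Gamma$ and of two forms $f,g$ of degree $m$. It is homogeneous of degree $(n+1)m$ in the coefficients of each of $f$ and $g$.

\begin{lem}\label{l:5}
Let $f,g$ be primitive forms of degree $m$ such that $\Res_\Gamma(f,g)$ has finite order $(n+1)m^2\tau$ in $t$.
If the center of $B$ is a point $P$, and $\rho := \min\{\ord_Bf,\ord_Bg\}$, then
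\[
\frac{2\rho}m \le \tau + \Big(1 + \frac 4{n-1}\Big)A.
\]
\end{lem}

\begin{proof}
Moving $\Gamma$ to general position can only lower $\tau$, so we assume that $\Gamma$ is general.
After truncating at a high order, we also assume that $f$ and $g$ are polynomial in $t$. They generate an ideal $\fa$ on $\cX := X \times T$,
where $T$ is an affine neighborhood of $0 \in \A^1$, which we shrink when needed. We identify $X$ with the fiber over $0$.

The ideal $\fa$ defines a cycle $Z^h + Z^v$ of codimension two, where $Z^v$ is supported in $X$ and the components of $Z^h$ dominate $T$.
The cycle $Z^h\cdot X$ has degree $(n+1)m^2$. The order of the resultant is the intersection number of $Z^h+Z^v$ with $\Gamma \times T$ over $0$,
so $Z^v$ has degree at most $(n+1)m^2\tau$. By (F2), there is a closed set $\Sigma \subset X$ of dimension at most one
outside of which $Z^h \cdot X$ has multiplicity at most $m^2$ and $Z^v$ has multiplicity at most $m^2\tau$.

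\smallskip
\emph{Step 1. Every divisor $G$ over $\cX$ centered at a closed point $Q \in X \setminus \Sigma$ satisfies}
\begin{equation}\label{eq:step1}
\tfrac 2m \val_G(\fa) \le a_G(\cX) + (\tau-1)\val_G(t).
\end{equation}
Put $q := \val_G(t)$. As $a_G(\cX) \ge q$, we may assume that $f$ and $g$ vanish at $Q$.
Choose coordinates $(y_1,y')$ on $X$ at $Q$ such that the $y_1$-axis lies in neither of the tangent cones of $f_0$ and $g_0$.
Let $R \in \C[[y',t]]$ be the norm of $g$ from $\C[[y_1,y',t]]/(f)$. Its divisor is the push-forward of $Z^h+Z^v$ near $Q$.
By the choice of the axis, the projection preserves the multiplicities of $Z^v$ and $Z^h\cdot X$ at $Q$.
So $R = t^\nu R'$, where $\nu \le m^2\tau$ and $R'_0$ has multiplicity at most $m^2$.

Take a general arc $(y_1(s),y'(s),t(s))$ in the cylinder attached to $G$ by (F1).
The arcs $t(s)$ that occur form a set of codimension at least $q$. So fixing $t(s)$ leaves a cylinder of codimension at most $a_G(\cX) - q$
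in the coordinates $(y_1,y')$. Write this codimension as $A_1 + A_2$, where $A_2$ is the codimension of the projection to the coordinates $y'$, and
$A_1$ is the codimension of the general fiber. The order of $R(y'(s),t(s))$ is the colength of $(f,g)$ in $\C[[y_1,s]]$.
Parts (c) and (a) of Lemma~\ref{l:3} give
\[
\frac{\val_G(\fa)^2}{A_1} \le \ord_s R(y'(s),t(s)) \le m^2(q\tau + A_2).
\]
Hence $\frac 2m\val_G(\fa) \le A_1 + A_2 + q\tau$, which implies \eqref{eq:step1}.

\smallskip
\emph{Step 2. A multiplier ideal.}
Fix rational numbers $0 < c < 2/m$ and $\epsilon > 0$, and an integer $e \ge 0$ such that $b := e + 1 - \tau - \epsilon \ge 0$.
We claim that $t^e \in \J(\cX,\fa^ct^b)$ at every point $Q \in X \setminus \Sigma$.

Take a log resolution of $t\cdot\fa\cdot\fm_Q$, and let $G$ be a component of its normal crossing divisor whose image contains $Q$.
Either $G$ is centered at $Q$, or it meets a component $G'$ that is. In the second case, apply \eqref{eq:step1} to the monomial valuation along a component of $G \cap G'$
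with weights $(l,1)$, and let $l \to \infty$. In both cases $G$ satisfies \eqref{eq:step1}. Since $c<2/m$, $\epsilon>0$ and $a_G(\cX)>0$, we obtain
\[
e\val_G(t) + a_G(\cX) > c\val_G(\fa) + b\val_G(t),
\]
and the claim follows.

\smallskip
\emph{Step 3. A hyperplane section along an arc.}
Pick $\gamma \in B$ and affine coordinates $u_1,\dots,u_{n+1}$ centered at $P$. Let $\gamma_i(t)$ be polynomials that agree with the coordinates of $\gamma$ to high order.
Let $\cY \subset \cX$ be the family of hyperplane sections $\sum \lambda_i(u_i - \gamma_i(t)) = 0$, for general $\lambda_i \in \C$.
Its fiber $Y$ over $0$ is a general hyperplane section of $X$ through $P$. So $Y$ is smooth, $Y \cap \Sigma$ is finite, and we may assume that $\cY \to T$ is smooth. Set
\[
\J := \J(\cY,\fa^ct^b), \qquad \fb := (\J : t^e).
\]
The base locus of the linear system containing $\cY$ meets $X$ only at $P$. Away from this base locus, $\J$ is the restriction of $\J(\cX,\fa^ct^b)$
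(Example~9.5.9 of \cite{Laz04}). By Step~2, the support of $\O_\cY/\fb$ meets $Y$ in a finite set. It is therefore finite over $T$ near $0$.

The relative canonical class of $\cY$ is trivial and $cm<2$, so Nadel vanishing gives $H^1(\cY,\J\otimes\O(2)) = 0$.
We have $\O_\cY/\fb \cong (\J + t^e\O_\cY)/\J$. Thus, after localizing at $0 \in T$, the module $H^0(\O_\cY/\fb) \cong H^0((\O_\cY/\fb)\otimes\O(2))$ is a quotient of a submodule of $H^0(\cY,\O(2))$.
The latter is free of rank $\binom{n+2}2$ over the discrete valuation ring $\O_{T,0}$. So $H^0(\O_\cY/\fb)$ is generated by $\binom{n+2}2$ elements, and
$\fb_0 \subset \O_Y$ has colength at most $\binom{n+2}{2}$.

Let $d := n-1 \ge 8$. We claim that
\begin{equation}\label{eq:lct}
\lct_P(\fb_0) \ge d/4.
\end{equation}
Passing to an initial ideal preserves the colength and does not increase the threshold, so we may assume that $\fb_0$ is a monomial ideal in $d$ variables.
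If \eqref{eq:lct} fails, then by \cite{How01} the variables can be given nonnegative weights, of average $1$, such that no monomial of weight at most $4$ lies in $\fb_0$.
The monomials of degree $j$ have average weight $j$. So for $j \le 3$ a fraction at least $1 - j/4$ of them has weight at most $4$, and at least one monomial of degree $4$ does too.
The colength then exceeds
\[
\sum_{j=0}^3 \Big(1 - \frac j4\Big)\binom{d+j-1}{j} = \frac 14\binom{d+4}3 = \frac{d+4}{12}\binom{d+3}2 \ge \binom{n+2}2,
\]
a contradiction.

\smallskip
\emph{Step 4. Conclusion.}
In formal coordinates $(y_1,\dots,y_{d},t)$ on $\cY$ at $P$, the formal sections of $\cY \to T$ through $P$ are parametrized by $(t\Lambda)^{d}$.
Their jets form a smooth subvariety of the space of jets of $X$ at $P$, and this subvariety meets $B$ at the jet of $\gamma$.
So the sections lying in $B$ contain a cylinder $B'$ of codimension $A' \le A$ in $\Lambda^{d}$.
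We have $\ord_{B'}\fa \ge \rho$. By \eqref{eq:lct} and Lemma~\ref{l:3}(b), we also have $\ord_{B'}\fb \le 4A'/d$.

Reparametrize the sections in $B'$ by all series $t(s)$ of order one. This gives a cylinder of codimension $A'+1$ in the arc space of $\cY$.
Since $t^e\fb \subset \J$, (F1) yields
\[
e + 4A'/d \ge c\rho + b - (A'+1).
\]
That is, $c\rho \le \tau + \epsilon + (1+4/d)A'$. Now let $c \to 2/m$ and $\epsilon \to 0$.
\end{proof}

We can now prove the main inequality. Let $H_i$ be the pull-back to $W$ of the hyperplane class of $X_i$, so that $K_W = -\sum H_i$.
To allow induction, we permit $k = 1$ here, always assuming $n_i \ge \max\{9,4k+3\}$.

\begin{lem}\label{l:6}
Let $\cM \subset |\sum m_iH_i|$ be a mobile linear system with $0 < m_1 \le \dots \le m_k$, and let $\pi \colon Y \to W$ be a smooth projective model.
Then $K_Y + \frac 1{m_1}\cM_Y$ is $\Q$-linearly equivalent to an effective divisor. It has positive Iitaka dimension unless all the $m_i$ are equal.
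\end{lem}

\begin{proof}
Put $W_j := X_j \times \dots \times X_k$, and let $W_{k+1}$ be a point. Sections and divisors on $W_j$ are pulled back to $W$ without comment.
Choose general sections $f,g$ of $\cM$. Then choose, successively for $i = 1,\dots,k$, a general curve section $\Gamma_i \subset X_i$ and a general point $P_i \in X_i$.
Let $f_j,g_j$ be the restrictions of $f,g$ to $\{(P_1,\dots,P_{j-1})\} \times W_j$. They have no common divisor.
Viewing $f_i$ and $g_i$ as forms on $X_i$, we get a nonzero section
\[
r_i := \Res_{\Gamma_i}(f_i,g_i)
\]
on $W_{i+1}$, of multidegree $2(n_i+1)m_i\cdot(m_{i+1},\dots,m_k)$. For $j>i$, let $r_{ij} \ne 0$ be its restriction to $\{(P_{i+1},\dots,P_{j-1})\}\times W_j$. Define
\[
D_{ij} := \frac{\ddiv(r_{ij})}{2(n_i+1)m_i}, \qquad
\Delta_j := \Big(1 - \frac{j-1}k\Big)\ddiv(f_j) + \frac 1k\sum_{i<j}D_{ij}.
\]
These are effective $\Q$-divisors of class $\sum_{l \ge j}m_lH_l$. For $j \ge 2$, put $\lambda_j := \frac 1{m_{j-1}} - \frac 1{m_j} \ge 0$.
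We will show that every $\pi$-exceptional prime divisor $G$ satisfies
\begin{equation}\label{eq:main}
\frac{\val_G(\cM)}{m_1} - \sum_{j=2}^k\lambda_j\val_G(\Delta_j) \le a_G(W) - 1.
\end{equation}

Write $w_j := \val_G(f_j)$, $u_{ij} := \val_G(D_{ij})$ and $\nu_j := \val_G(\Delta_j)$. All of these vanish for $j = k+1$, and $\nu_1 = w_1 = \val_G(\cM)$.
There are finitely many $G$ and our choices are general. So $w_j = \val_G(g_j)$, and $w_j$ is the least value of $\val_G$ on the restrictions of
sections of $\cM$ to the slices $\{\mathrm{pt}\}\times W_j$. By the homogeneity of the resultant, $u_{ij} \ge w_j$. Hence $\nu_j \ge w_j$.

Let $C$ be the cylinder attached to $G$ by (F1), let $C_j$ be the closure of its image in the arc space of $W_j$, and put
$A_j := \codim C_j - \codim C_{j+1}$. Thus $\sum A_j = a_G(W)$.
Take a general arc $(\gamma_1,\dots,\gamma_k) \in C$. Let $B_j$ be a component, containing $\gamma_j$, of the fiber of $C_j \to C_{j+1}$ over $(\gamma_{j+1},\dots,\gamma_k)$.
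It is a cylinder of codimension $A_j$ in the arc space of $X_j$.

Substituting $\gamma_{j+1},\dots,\gamma_k$ turns $f_j$, $g_j$ and the $r_{ij}$ into forms on $X_j$ with coefficients in $\Lambda$.
The first two are $t^{w_{j+1}}$ times primitive forms. These primitive forms have order at least $w_j - w_{j+1}$ along $B_j$, and their resultant has order $(n_j+1)m_j^2\tau_j$, where
\[
\tau_j := \frac{2(u_{j,j+1} - w_{j+1})}{m_j} \ge 0.
\]
Likewise, $r_{ij}$ is a primitive form times a power of $t$. Evaluating at $P_j$ shows that the exponent is at most $\val_G(r_{i,j+1})$. Put
\[
\rho_j := \frac{w_j - w_{j+1}}{m_j}, \qquad \sigma_{ij} := \frac{u_{ij} - u_{i,j+1}}{m_j}.
\]
From the definition of $\Delta_j$ we get
\begin{equation}\label{eq:step}
\frac{\nu_j - \nu_{j+1}}{m_j} = \Big(1 - \frac jk\Big)\rho_j + \frac 1k\sum_{i<j}\sigma_{ij} + \frac 1k\Big(\rho_j - \frac{\tau_j}2\Big).
\end{equation}

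If the center of $B_j$ has positive dimension, then $\rho_j$ and the $\sigma_{ij}$ are at most $A_j$ by Lemma~\ref{l:4}. So \eqref{eq:step} is at most $A_j$.
If the center is a point, write $n = n_j$ and note that $A_j \ge n$. By Lemmas~\ref{l:4} and~\ref{l:5}, \eqref{eq:step} is at most
\[
\left[\Big(1 - \frac 1k\Big)\Big(1+\frac 1n\Big) + \frac 1{2k}\Big(1 + \frac 4{n-1}\Big)\right]A_j \le \Big(1 - \frac 1n\Big)A_j \le A_j - 1.
\]
The first inequality here amounts to $4k \le n - 2 - \frac 4{n-1}$, which holds because $n \ge 4k+3$.
The sum of the left sides of \eqref{eq:step} over $1 \le j \le k$ is the left side of \eqref{eq:main}.
So \eqref{eq:main} holds if the center of some $B_j$ is a point.

Suppose that all the centers have positive dimension. Then $\rho_j \le A_j$ for every $j$. Let $l$ be the last index with $A_l > 0$.
The origin of $(\gamma_{l+1},\dots,\gamma_k)$ is a general point of $W_{l+1}$. So $w_{l+1} = 0$, and the restrictions of $f_l$ and $g_l$ to the corresponding copy of $X_l$ have no common divisor.
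If the center of $B_l$ has codimension at most one, this forces $\rho_l = 0$. Otherwise Lemma~\ref{l:4} applies. In both cases $\rho_l \le A_l - 1$. Therefore
\[
\frac{w_1}{m_1} - \sum_{j=2}^k\lambda_jw_j = \sum_{j=1}^k\rho_j \le a_G(W) - 1,
\]
and \eqref{eq:main} follows because $\nu_j \ge w_j$.

The divisor $\sum\lambda_j\Delta_j$ has class $\sum(\frac{m_i}{m_1} - 1)H_i$, which is the class of $K_W + \frac 1{m_1}\cM$. Hence
\[
K_Y + \tfrac 1{m_1}\cM_Y \sim_\Q \pi^*\Big(\sum_{j}\lambda_j\Delta_j\Big) + \sum_G\Big(a_G(W) - 1 - \frac{\val_G(\cM)}{m_1}\Big)G,
\]
and the right side is effective by \eqref{eq:main}. If some $\lambda_j$ is positive, it contains a positive multiple of the proper transform of $\ddiv(f_j)$.
This transform moves, since it is linearly equivalent to the proper transform of $\ddiv(g_j)$.
\end{proof}

For a mobile system $\cM \subset |\sum m_iH_i|$ we have $c(\cM) = \min m_i$. So Lemma~\ref{l:6} shows that $W$ is birationally superrigid,
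and that the same is true of every product of some of its factors.

The statement on fibrations is deduced as in \cite{Puk05}. Let $W \rat S$ have rationally connected general fiber, with $0 < \dim S < \dim W$,
and let $\cM$ be the pull-back of a very ample system on $S$. On a resolution, a free rational curve in a general fiber has degree zero on $\cM_Y$ and negative degree on $K_Y$.
So $c_{\rm virt}(\cM) = 0$, and hence $m_i = 0$ for some $i$. The map then factors through $\prod_{j\ne i}X_j$. The induced map again has rationally connected general fiber,
and we conclude by induction on $k$.

Last, let $\phi \colon W \rat V$ be a birational map to a $\Q$-factorial terminal Fano variety. Let $\cM$ be the transform of a very ample system $|-rK_V|$, and let $Y$ be a common resolution.
Then $\min m_i = c_{\rm virt}(\cM) = r$. The class $K_Y + \frac 1r\cM_Y$ is represented by an effective divisor whose components are exactly the divisors exceptional over $V$,
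so it has Iitaka dimension zero. By Lemma~\ref{l:6}, all the $m_i$ equal $r$. The push-forward of this divisor to $W$ is therefore zero, and $\phi$ contracts no divisor.

Suppose that $\phi^{-1}$ contracts a prime divisor $G \subset V$. Choose a rational $\epsilon>0$ and an integer $r'$ such that $r'(-K_V - \epsilon G)$ is very ample.
The transform $\cM'$ of the corresponding system is a mobile subsystem of $|-r'K_W|$. The class $K_Y + \frac 1{r'}\cM'_Y$ pushes forward to $-\epsilon G$ on $V$,
which contradicts Lemma~\ref{l:6}. So $\phi$ is an isomorphism in codimension one between Fano varieties, and hence an isomorphism.
\end{proof}

We end with some comments on the counterexamples and on what remains open.

\begin{rmk}
For a hypersurface with an Eckardt point $P$, the failure of superrigidity can be seen directly. Let $y$ be the equation of the tangent hyperplane at $P$.
Consider the anticanonical system on $X^k$, $k \ge 2$, spanned by the sections
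\[
h(x_i)\prod_{j \ne i}y(x_j) \qquad (1 \le i \le k),
\]
where $h$ runs over the linear forms vanishing at $P$. It is mobile and has multiplicity $(k-1)(n+1)+1$ at $(P,\dots,P)$.
This exceeds the discrepancy $kn-1$ of the blow-up of that point exactly when $k \ge n$.
The system is the transform of a base point free subsystem of $|nE_V|$.
Cutting $V$ by $j$ general members of $|nE_V|$, instead of one, shows that $X^k$ has a rationally connected fibration over $\P^j$ for all $1 \le j \le k/n$.
\end{rmk}

\begin{rmk}
Let $k(n)$ be the largest integer such that all products of at most $k(n)$ smooth hypersurfaces of degree $n+1$ in $\P^{n+1}$ are birationally superrigid.
The two theorems give
\[
\Big\lfloor \frac{n-3}4 \Big\rfloor \le k(n) \le n-1.
\]
We have not found the exact value. Nor do we know whether Pukhlikov's conjecture holds for products of two arbitrary primitive Fano manifolds;
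the smallest counterexample above has three factors.
\end{rmk}

\begin{rmk}
If $X$ is a primitive Fano manifold and $X^k$ is birationally superrigid for some $k \ge 2$, then $\alpha(X) \ge 1 - 1/k$.
Otherwise there are a very ample $D = \{y=0\} \in |-mK_X|$ and a divisor $G$ over $X$ with $(k-1)\val_G(D) > km\,a_G(X)$.
The sections $h(x_i)\prod_{j\ne i}y(x_j)$, with $h \in H^0(X,-mK_X)$, span a mobile system $\cM \subset |-mK_{X^k}|$, and
$(X^k,\frac 1m\cM)$ is not log canonical along the blow-up of $G^k$.
For $k=2$, the conjecture would thus imply that every birationally superrigid primitive Fano manifold has $\alpha \ge 1/2$.
Stibitz and Zhuang \cite{SZ19} proved that superrigid Fano varieties satisfying this bound are K-semistable.
\end{rmk}

\end{document}
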